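\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\begin{center}
{\bf\large Almost $\frac\pi2$-separated subsets of Alexandrov spaces\\ with curvature $\geq1$}
\end{center}
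\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
An $n$-dimensional Alexandrov space with curvature $\geq1$ and diameter $\leq\frac\pi2$ is known to contain at most $n+1$ points at mutual distance $\frac\pi2$. We show that the same bound holds for points at mutual distance $>\arccos\frac1{n+2}$. It fails at distance $\arccos\frac1{n+1}$. We also prove the sharp inequality $\iint\cos|xy|\,d\mu\,d\mu\geq\frac1{n+1}$ for all probability measures on such a space, and determine the equality case. For Riemannian manifolds these results give explicit sphere, finiteness and rigidity theorems. The main tool is a version of Bang's lemma under a lower curvature bound.

\setcounter{section}{-1}
\section{Introduction}

Let $\A^n(\kappa)$, $n\geq1$, be the class of complete $n$-dimensional Alexandrov spaces with curvature $\geq\kappa$. In $\A^n(1)$ the diameter $\frac\pi2$ is a borderline value: a closed Riemannian manifold in this class with larger diameter is homeomorphic to a sphere ([GS]). At the borderline one has the following bound.

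\begin{theorem}[{[SSW, Theorem D and Corollary E]}]\label{old}
Let $M\in\A^n(1)$ with $\diam(M)\leq\frac\pi2$. If $M$ contains $k$ points at mutual distance $\frac\pi2$, then $k\leq n+1$. If $k=n+1$ and $M$ is a closed Riemannian manifold, then $M$ is isometric to the standard $\RP^n$.
\end{theorem}

The spaces with $k=n+1$ had been classified by Grove and Markvorsen ([GM]). They did this as part of a program of recognizing spaces from the distances within their finite subsets; see also [GW]. For such a program one wants hypotheses that are inequalities with a known range of validity. By Gromov--Hausdorff compactness, the bound $k\leq n+1$ persists when the distances are at least $\frac\pi2-\varepsilon(n)$, but this argument gives no value for $\varepsilon(n)$. The proof in [SSW] rests on the equality case of Toponogov's theorem and gives none either. We show that the best $\varepsilon(n)$ is $\frac1n+O(n^{-2})$.

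\begin{defn}
Let $c<1$. Points $q_1,\dots,q_k$ of $M\in\A^n(1)$ are {\it $(\frac\pi2,c)$-separated} if $\cos|q_iq_j|\leq c$ whenever $i\neq j$.
\end{defn}

\begin{thmA}
Let $M\in\A^n(1)$ with $\diam(M)\leq\frac\pi2$, and let $q_1,\dots,q_k$ be $(\frac\pi2,c)$-separated. If $c<\frac1{n+2}$, then $k\leq n+1$.
\end{thmA}

The conclusion fails for $c=\frac1{n+1}$: take the $n+2$ points of $\RP^n$ given by the vertices of a regular simplex centered at $0\in\R^{n+1}$. We have not decided what happens for $\frac1{n+2}\leq c<\frac1{n+1}$.

For $M=\RP^n$, Theorem A follows from the invertibility of a diagonally dominant Gram matrix, and much more is known ([BC]). The general case cannot be reduced to this one by a noncontracting map into $\RP^n$. Indeed, such a map does not exist even for the lens space $\Sp^5/\mathbb Z_3$ (see the Appendix).

Theorem A has a quantitative form, which says how far the distances in $M$ must exceed $\frac\pi2$ when $k=n+2$. Put
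\begin{equation}\label{const}
W=\sqrt{(n+1)(1+nc)},\qquad
\delta_n(c)=\frac{(1-(n+1)c)(1+nc)}{(1+(n-1)c)\,W}.
\end{equation}
For $-\frac1{n+1}<c<1$, let $P^n_c\in\A^n(1)$ be the boundary, with its length metric, of the regular simplex in $\Sp^{n+1}$ with edge length $\arccos c$.

\begin{thmB}
Let $q_1,\dots,q_{n+2}$ be $(\frac\pi2,c)$-separated points of $M\in\A^n(1)$, and let $R=\max_i\max_{x\in M}|q_ix|$.

\noindent{\rm(i)} If $-\frac1{n+1}<c\leq0$, then $\cos R\leq-\delta_n(c)$. Equality holds for the vertices of $P^n_c$.

\noindent{\rm(ii)} If $0\leq c<\frac1{n+2}$, then $\cos R\leq-\frac{1-(n+2)c}{W}$. For the vertices of $P^n_c$ the two sides differ by at most $\frac{2c}W$.
\end{thmB}

For example, $n+2$ points at mutual distance $\geq\frac\pi2$ force
$\diam(M)\geq\frac\pi2+\arcsin\frac1{\sqrt{n+1}}$. As $c$ decreases to $-\frac1{n+1}$, the bound in (i) tends to $R=\pi$. This agrees with the theorem of [GW] that only $\Sp^n$ has maximal $(n+2)$-packing radius.

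\begin{corC}
Consider closed Riemannian manifolds of dimension $n\geq2$ with sectional curvature $\geq1$.

\noindent{\rm(i)} Such a manifold is homeomorphic to $\Sp^n$ if it has $n+2$ points at mutual distance $>\arccos\frac1{n+2}$.

\noindent{\rm(ii)} For each $c<\frac1{n+1}$, those containing $n+1$ points that are $(\frac\pi2,c)$-separated fall into finitely many homeomorphism types.
\end{corC}

When the least distance is replaced by an average, we obtain the exact constant together with its rigidity.

\begin{thmD}
Let $M\in\A^n(1)$ with $\diam(M)\leq\frac\pi2$. Then every Borel probability measure $\mu$ on $M$ satisfies
$$E(\mu):=\iint\cos|xy|\,d\mu(x)\,d\mu(y)\geq\frac1{n+1}.$$
Equality holds if and only if $\mu$ is the uniform measure on $n+1$ points at mutual distance $\frac\pi2$.
\end{thmD}

For $\RP^n$ this inequality follows from Welch's bound ([We]).

\begin{corE}
Let $M$ be a closed Riemannian manifold of dimension $n\geq2$ with sectional curvature $\geq1$, and let $\mu$ be a Borel probability measure on $M$.

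\noindent{\rm(i)} If $E(\mu)\leq\frac1{n+1}$, then $M$ is homeomorphic to $\Sp^n$ or isometric to the standard $\RP^n$.

\noindent{\rm(ii)} If $\iint|xy|\,d\mu\,d\mu\geq\arccos\frac1{n+1}$, then $M$ is homeomorphic to $\Sp^n$.
\end{corE}

The proofs of Theorems A and B are modeled on Bang's solution of the plank problem ([Ba]). Bang chooses signs that make a sum $y=\sum\pm v_i$ of unit vectors as long as possible. Changing one sign then shows that $|\ip y{v_i}|\geq1$. Euclidean versions without symmetry are due to Kadets and Ambrus ([Kd], [Am]). We instead maximize $\sum\cos|\cdot q_i|$ over $M$. Here one summand cannot be changed while the others are kept fixed, so we lower its weight continuously to $0$ and follow the maximum value.

\medskip

We finish the introduction with the facts from [BGP] that will be used. As usual, $\A^0(1)$ consists of the one-point space and $\Sp^0$, and $\A^1(1)$ consists of arcs of length $\leq\pi$ and circles of length $\leq2\pi$. For $p\in M\in\A^n(\kappa)$, the space of directions $\Sigma_pM$ belongs to $\A^{n-1}(1)$.

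\begin{theorem}[{[BGP]}]\label{tools}
Let $M\in\A^n(1)$. Then $M$ is compact, $\diam(M)\leq\pi$, and the following hold.

\noindent{\rm(i) (Toponogov)} If shortest paths $[px]$ and $[pq]$ make the angle $\alpha$ at $p$, then
$$\cos|xq|\geq\cos|px|\cos|pq|+\sin|px|\sin|pq|\cos\alpha.$$

\noindent{\rm(ii)} There is a noncontracting map $M\to\Sp^n$, in general discontinuous. This also holds for $n=0$.

\noindent{\rm(iii) (Bishop--Gromov)} For each $x\in M$, the ratio $\vol B(x,r)/\int_0^r\sin^{n-1}t\,dt$ is nonincreasing on $(0,\pi]$.
\end{theorem}

Section 1 contains the version of Bang's lemma and the proof of Theorem A. Section 2 treats Theorem B and Corollary C, and Section 3 treats Theorem D and Corollary E. Section 4 gives an application to critical points of distance functions.

\section{Proof of Theorem A}

We work with sets rather than points, since this will be needed in Section 4. Fix $M\in\A^n(1)$ and nonempty compact sets $Q_1,\dots,Q_k\subset M$, and put
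$$f_i(x)=\cos|xQ_i|=\max_{q\in Q_i}\cos|xq|.$$

To a point $p\in M$ we attach a configuration of vectors as follows. Choose a point $q_i\in Q_i$ nearest to $p$, put $\theta_i=|pq_i|$, and choose a unit speed shortest path $\gamma_i:[0,\theta_i]\to M$ from $p$ to $q_i$. Fix a unit vector $e\in\R^{n+1}$ and a noncontracting map from $\Sigma_pM$ to the unit sphere of $e^\perp$. Let $u_i$ be the image of the direction of $\gamma_i$; if $\theta_i=0$, let $u_i$ be any unit vector of $e^\perp$. We call the unit vectors
$$v_i=\cos\theta_i\,e+\sin\theta_i\,u_i\in\R^{n+1}$$
a {\it model at $p$}. They satisfy $\ip e{v_i}=f_i(p)$. The angle between $u_i$ and $u_j$ is at least the angle between $\gamma_i$ and $\gamma_j$, so Theorem \ref{tools}(i) gives
\begin{equation}\label{hinge}
f_j(\gamma_i(\tau))\geq\cos|\gamma_i(\tau)q_j|\geq\ip{\cos\tau\,e+\sin\tau\,u_i}{v_j}
\qquad(0\leq\tau\leq\theta_i)
\end{equation}
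for all $i,j$. This is trivially true if $\theta_i$ or $\theta_j$ vanishes. Taking $\tau=\theta_i$ gives
\begin{equation}\label{gram}
\ip{v_i}{v_j}\leq\cos|Q_iQ_j|,
\end{equation}
where $|Q_iQ_j|$ is the least distance between the two sets.

Inequality (\ref{gram}) is one-sided, and at a general point the products $\ip{v_i}{v_j}$ may be very negative. We control them by choosing $p$ well. The first lemma is related to the equality case of the Lang--Schroeder--Sturm inequality (cf.\ [Yo]).

\begin{lemma}\label{sum}
Let $\lambda_1,\dots,\lambda_k\geq0$, and suppose that $f=\sum\lambda_jf_j$ attains its maximum $m$ at $p$. Then $m\geq0$, and every model at $p$ satisfies $\sum\lambda_jv_j=me$. Moreover, for each $i$ and each $s\geq0$,
\begin{equation}\label{forward}
\big(\max_M(f+sf_i)\big)^2\geq m^2+2smf_i(p)+s^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum\lambda_jv_j=me+z$, where $z=\sum\lambda_j\sin\theta_j\,u_j$. If every $\theta_j$ vanishes, then $z=0$ and $m\geq0$. Otherwise, for each $i$ with $\theta_i>0$, (\ref{hinge}) gives
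$$m\geq f(\gamma_i(\tau))\geq m\cos\tau+\ip{u_i}z\sin\tau\qquad(0\leq\tau\leq\theta_i).$$
Letting $\tau\to0$ shows that $\ip{u_i}z\leq0$. Hence $|z|^2=\sum\lambda_i\sin\theta_i\ip{u_i}z\leq0$, so $z=0$. The displayed inequality now reads $m\geq m\cos\tau$, so $m\geq0$.

The right side of (\ref{forward}) equals $|me+sv_i|^2$, and we may assume that it is positive. Since $m,s\geq0$, the unit vector in the direction of $me+sv_i$ is $\cos\tau\,e+\sin\tau\,u_i$ for some $\tau\in[0,\theta_i]$. By (\ref{hinge}),
$$(f+sf_i)(\gamma_i(\tau))\geq\ip{\cos\tau\,e+\sin\tau\,u_i}{me+sv_i}=|me+sv_i|.$$
This proves (\ref{forward}).
\end{proof}

The next lemma replaces Bang's change of sign.

\begin{lemma}\label{bang}
Let $v_1,\dots,v_k$ be a model at a maximum point $p$ of $\sum f_j$. Fix $i$, and suppose that $f_i\geq-\delta$ on $M$, where $\delta\geq0$. Put
$$w=\sum_{j\neq i}v_j,\qquad m_0=\max_M\sum_{j\neq i}f_j.$$
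Then $\ip{v_i}w\geq-\delta m_0$. If $|w|\geq\delta$, then also $\ip{v_i}w\geq-\delta|w|$.
\end{lemma}

\begin{proof}
For $t\geq0$, let $m(t)$ be the maximum of $\sum_{j\neq i}f_j+tf_i$. Choose a maximum point $p_t$, with $p_1=p$. Put
$$\Phi(t)=m(t)^2,\qquad a(t)=2m(t)f_i(p_t).$$
Evaluating at $p_t$ gives $m(t')\geq m(t)+(t'-t)f_i(p_t)$ for all $t'\geq0$. Since $m(t)\geq0$,
$$\Phi(t')\geq\Phi(t)+2m(t)\big(m(t')-m(t)\big)\geq\Phi(t)+(t'-t)a(t).$$
Thus the continuous function $\Phi$ is convex, $a$ is nondecreasing, and
$\Phi(t')-\Phi(t)=\int_t^{t'}a$. Inequality (\ref{forward}) can therefore be written as
$$\int_t^{t+s}\big(a(\tau)-a(t)\big)\,d\tau\geq s^2\qquad(s\geq0).$$
Hence $a'\geq2$ wherever $a$ is differentiable, which is almost everywhere. The increment of a nondecreasing function is at least the integral of its derivative. So $a(t)\leq a(1)-2(1-t)$ on $[0,1]$, and integration gives
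$$\Phi(1)-\Phi(0)\leq a(1)-1.$$

Let $y=w+v_i$. By Lemma \ref{sum}, $y=m(1)e$, so $\Phi(1)=|y|^2$ and $a(1)=2\ip y{v_i}$. The last inequality becomes
$$m_0^2\geq|y|^2-2\ip y{v_i}+1=|w|^2,\qquad\text{that is,}\qquad m_0\geq|w|.$$
On the other hand, (\ref{forward}) at $t=0$ with $s=1$ gives $|y|^2\geq m_0^2-2\delta m_0+1$. Since $|y|^2=|w|^2+2\ip{v_i}w+1$, we obtain
\begin{align*}
\ip{v_i}w&\geq-\delta m_0+\tfrac12\big(m_0^2-|w|^2\big)\\
&=-\delta|w|+\big(m_0-|w|\big)\Big(\frac{m_0+|w|}2-\delta\Big).
\end{align*}
Both assertions now follow from $m_0\geq|w|$.
\end{proof}

We can now prove a generalization of Theorem A.

\begin{theorem}\label{main}
Let $Q_1,\dots,Q_{n+2}$ be nonempty compact subsets of $M\in\A^n(1)$, and let $c,\delta\geq0$. Suppose that $\cos|Q_iQ_j|\leq c$ for $i\neq j$, and that $\cos|xQ_i|\geq-\delta$ for all $x\in M$ and all $i$. Then
$$(n+2)c+\delta\sqrt{(n+1)(1+nc)}\geq1.$$
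\end{theorem}

\begin{proof}
By Lemma \ref{sum}, the maximum of a sum of $n+1$ of the functions $f_j$ is the length of a sum of $n+1$ unit vectors satisfying (\ref{gram}). It is therefore at most $W=\sqrt{(n+1)(1+nc)}$.

Take a model $v_1,\dots,v_{n+2}$ at a maximum point of the sum of all the $f_j$, and put $y=\sum v_j$. Lemma \ref{bang} gives
\begin{equation}\label{lower}
\ip y{v_i}\geq1-\delta W\qquad\text{for all }i.
\end{equation}
The $v_i$ lie in $\R^{n+1}$, so they are linearly dependent. As in the proof of Radon's theorem, we split a linear relation according to signs. This gives a partition $\{1,\dots,n+2\}=I\sqcup J$ and numbers $\alpha_i\geq0$, not all zero, such that
\begin{equation}\label{radon}
u:=\sum_{i\in I}\alpha_iv_i=\sum_{j\in J}\alpha_jv_j.
\end{equation}
After scaling, and exchanging $I$ and $J$ if necessary, we may assume that $\sum_I\alpha_i=1\geq\sum_J\alpha_j$.

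By (\ref{gram}), the first expression for $u$ gives $\ip u{v_j}\leq c$ for $j\in J$. Since $c\geq0$, the second gives $\ip u{v_i}\leq c$ for $i\in I$. Summing over all indices, $\ip uy\leq(n+2)c$. But $u$ is a convex combination of the $v_i$, so (\ref{lower}) gives $\ip uy\geq1-\delta W$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $c\geq0$. If $k\geq n+2$, apply Theorem \ref{main} with $Q_i=\{q_i\}$ for $i\leq n+2$ and with $\delta=0$. It gives $(n+2)c\geq1$, contrary to the hypothesis.
\end{proof}

\section{Proofs of Theorem B and Corollary C}

Throughout this section $-\frac1{n+1}<c\leq\frac1{n+1}$, except in the proof of Corollary C. We use the positive numbers
$$\sigma=1+(n+1)c,\qquad\eta=1+(n-1)c.$$
Expanding both sides gives the identity
\begin{equation}\label{id}
(1-c)\sigma-(n+1)c\eta=(1-(n+1)c)(1+nc)=\eta\,\delta_n(c)W.
\end{equation}

\subsection{The inequalities in Theorem B}

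Put $Q_i=\{q_i\}$ and $\delta=\max\{0,-\cos R\}$. Then $0\leq\delta\leq1$ and $f_i\geq-\delta$ for all $i$. Any positive lower bound for $\delta$ is also a lower bound for $-\cos R$. So the inequality in (ii), and the case $c=0$ of (i), follow from Theorem \ref{main}.

Now let $c<0$. Take a model $v_1,\dots,v_{n+2}$ at a maximum point of $\sum f_j$, and put $y=\sum v_j$. Define
$$D_{ii}=0,\qquad D_{ij}=c-\ip{v_i}{v_j}\geq0\quad(i\neq j),\qquad r_i=\sum_jD_{ij}.$$
Then $\ip y{v_i}=\sigma-r_i$. Renumber so that $r_1$ is the largest of the $r_i$, and put
$$w=y-v_1,\qquad T=\sum_{i,j\neq1}D_{ij}.$$
We have $\sum r_i=2r_1+T$ and $|w|^2=W^2-T$. In particular,
\begin{equation}\label{wbound}
|w|\leq W-\frac T{2W}.
\end{equation}

Take a relation (\ref{radon}). The inner product of its two sides is $\leq0$, because $c<0$. Hence $u=0$, and there are numbers $z_i\geq0$ with
$$\sum z_iv_i=0,\qquad\max_iz_i=z_l=1.$$
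Let $Z=\sum z_i$. Taking inner products of this relation with $y$ and with $v_l$ gives
$$\sigma Z=\sum r_iz_i\leq2r_1+T,\qquad
1-c+cZ=\sum_jD_{lj}z_j\leq r_1.$$
Since $c<0$ and $\sigma-2c=\eta$, eliminating $Z$ yields $\eta r_1\geq(1-c)\sigma+cT$. By (\ref{id}),
$$-\ip{v_1}w=r_1-(n+1)c\geq\delta_n(c)W+\frac{cT}\eta.$$
Moreover,
$$\frac{\delta_n(c)}{2W}+\frac c\eta=\frac{\sigma}{2(n+1)\eta}>0.$$
Together with (\ref{wbound}), this gives
\begin{equation}\label{angle}
-\ip{v_1}w\geq\delta_n(c)\Big(W-\frac T{2W}\Big)\geq\delta_n(c)|w|.
\end{equation}

Finally, $\sum z_i\ip y{v_i}=0$, and $\ip y{v_1}$ is the smallest of the numbers $\ip y{v_i}$. So $\ip y{v_1}\leq0$, and
$$|w|^2=|y|^2-2\ip y{v_1}+1\geq1\geq\delta^2.$$
The second assertion of Lemma \ref{bang} therefore gives $-\ip{v_1}w\leq\delta|w|$. Comparing with (\ref{angle}), we conclude that $\delta\geq\delta_n(c)>0$. \qed

\subsection{The spaces $P^n_c$}

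Let $a_0,\dots,a_{n+1}\in\R^{n+2}$ be unit vectors with $\ip{a_i}{a_j}=c$ for $i\neq j$. They are the vertices of $P^n_c$. This space lies in $\A^n(1)$, being the boundary of a convex polytope in $\Sp^{n+1}$. Its vertices are at mutual distance $\arccos c$, because its edges are shortest paths in $\Sp^{n+1}$.

\begin{prop}\label{example}
For every $x\in P^n_c$ we have $\cos|xa_0|\geq-\delta_n(c)$.
\end{prop}

\begin{proof}
Let $F_j$ be the facet opposite $a_j$. Suppose first that $x\in F_0$. Write $x=\sum_{i\geq1}\lambda_ia_i$ with $\lambda_i\geq0$, and number the vertices so that $\lambda_1$ is the smallest coefficient. The reflection of $a_1$ in the span of $a_2,\dots,a_{n+1}$ is
$$a'=-a_1+\beta\sum_{i\geq2}a_i,\qquad\beta=\frac{2c}\eta>-1.$$
The simplex with vertices $a',a_2,\dots,a_{n+1}$ is the facet $F_1$ unfolded across $F_0\cap F_1$, and $a'$ corresponds to $a_0$. The vector
$$x+\lambda_1a'=\sum_{i\geq2}(\lambda_i+\beta\lambda_1)a_i$$
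is nonzero and has nonnegative coefficients. Hence the shortest spherical arc from $x$ to $a'$ meets $F_0\cap F_1$. It folds to a path in $P^n_c$ from $x$ to $a_0$ of length $\arccos\ip x{a'}$.

Put $s=\sum_{i\geq1}a_i$, so that $|s|=W$, and put $b=a'+\delta_n(c)s/W$. Using (\ref{id}) we compute
$$\ip{a'}s=nc-1+\frac{2nc^2}\eta=-\delta_n(c)W,\qquad
\ip b{a_i}=\frac{(1-c)\sigma}{(n+1)\eta}>0\quad(i\geq2).$$
The first formula says that $\ip bs=0$. Since $x=\lambda_1s+\sum_{i\geq2}(\lambda_i-\lambda_1)a_i$, we get $\ip xb\geq0$. Therefore
$$\ip x{a'}\geq-\delta_n(c)\ip xs/W\geq-\delta_n(c),$$
which proves the claim on $F_0$.

If $x$ is on the boundary of $F_0$, then $\lambda_1=0$ and $\ip x{a'}=\ip x{a_0}$. So the spherical segment from $a_0$ to $x$ has length at most $\arccos(-\delta_n(c))$. These segments cover all the other facets.
\end{proof}

By symmetry, the vertices of $P^n_c$ have $\cos R\geq-\delta_n(c)$. This proves the equality statement in Theorem B(i). For $c\geq0$ we have
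$$\delta_n(c)W-\big(1-(n+2)c\big)=c+\frac{(1-(n+1)c)\,c}\eta\leq2c,$$
which proves the last statement in (ii). The proof of Theorem B is complete.

\begin{proof}[Proof of Corollary C]
(i) Theorem A shows that the diameter exceeds $\frac\pi2$, and [GS] applies.

(ii) Suppose that there is an infinite sequence of pairwise non-homeomorphic manifolds of this kind. By [GS] we may assume that all have diameter $\leq\frac\pi2$. A subsequence converges in the Gromov--Hausdorff sense to a space $X\in\A^m(1)$ with $1\leq m\leq n$ and $\diam(X)\leq\frac\pi2$. The space $X$ contains $n+1$ points that are $(\frac\pi2,c)$-separated.

If $m<n$, then $c<\frac1{n+1}\leq\frac1{m+2}$, and Theorem A gives $n+1\leq m+1$, a contradiction. Thus $m=n$. Perelman's stability theorem ([Kp]) says that compact spaces in $\A^n(1)$ converging to a space of the same dimension are eventually homeomorphic to it. This contradicts the choice of the sequence.
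\end{proof}

\section{Proofs of Theorem D and Corollary E}

For a Borel probability measure $\mu$ on $M$, put
$$U(p)=\int\cos|px|\,d\mu(x),\qquad H(p)=\int\cos^2|px|\,d\mu(x).$$
The following lemma plays the role of Bessel's inequality.

\begin{lemma}\label{bessel}
Let $M\in\A^n(1)$ with $\diam(M)\leq\frac\pi2$. If $U\leq L$ on $\supp\mu$, then $H\leq L$ on $M$.
\end{lemma}

\begin{proof}
Fix $p\in M$. We claim that for every $\mu$,
\begin{equation}\label{cubic}
H(p)^2\leq\iint\cos|px|\cos|py|\cos|xy|\,d\mu(x)\,d\mu(y).
\end{equation}
Both sides are weakly continuous in $\mu$, so it is enough to treat a measure with masses $\mu_i$ at finitely many points $q_i$. Take a model at $p$ for the sets $Q_i=\{q_i\}$, and put $\lambda_i=\mu_i\cos|pq_i|$. These numbers are nonnegative because $\diam(M)\leq\frac\pi2$. By (\ref{gram}),
$$H(p)^2=\Big\langle e,\sum\lambda_iv_i\Big\rangle^2\leq\Big|\sum\lambda_iv_i\Big|^2\leq\sum_{i,j}\lambda_i\lambda_j\cos|q_iq_j|.$$
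This is (\ref{cubic}).

Now use $\cos|xy|\geq0$ and $2\cos|px|\cos|py|\leq\cos^2|px|+\cos^2|py|$ in (\ref{cubic}). We obtain
$$H(p)^2\leq\int\cos^2|px|\,U(x)\,d\mu(x)\leq LH(p).$$
Since $L\geq0$, it follows that $H(p)\leq L$.
\end{proof}

\begin{proof}[Proof of Theorem D]
By weak compactness, $E$ attains its minimum $E_0$. Let $\mu$ be any minimizer. Moving a small fraction of the mass of $\mu$ to a point $p$ shows that $U(p)\geq E_0$. Since $\int U\,d\mu=E_0$ and $U$ is continuous, $U=E_0$ on $\supp\mu$. By Lemma \ref{bessel}, $H\leq E_0$ on $M$.

Let $\nu$ be the volume measure of $M$, normalized to have mass $1$. For each $x$, the closed ball of radius $\frac\pi2$ about $x$ is all of $M$. So by Theorem \ref{tools}(iii), for $r\leq\frac\pi2$ the number $\nu(B(x,r))$ is at least the fraction of a hemisphere of $\Sp^n$ lying within distance $r$ of its pole. Since $\cos^2$ decreases on $[0,\frac\pi2]$,
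$$\int\cos^2|px|\,d\nu(p)\geq
\frac{\int_0^{\pi/2}\cos^2t\,\sin^{n-1}t\,dt}{\int_0^{\pi/2}\sin^{n-1}t\,dt}=\frac1{n+1}.$$
Integrating in $x$ against $\mu$ gives $E_0\geq\int H\,d\nu\geq\frac1{n+1}$.

Suppose that $E(\mu)=\frac1{n+1}$. Then $\mu$ is a minimizer and equality holds above. Since $H$ is continuous and $\nu$ has full support, $H\equiv\frac1{n+1}$. For $p\in\supp\mu$ this gives
$$\int\cos|px|\,\big(1-\cos|px|\big)\,d\mu(x)=U(p)-H(p)=0.$$
The integrand is continuous and nonnegative. Hence every other point of $\supp\mu$ is at distance $\frac\pi2$ from $p$, and $\mu(\{p\})=U(p)=\frac1{n+1}$. So $\mu$ has the stated form. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary E]
By [GS] we may assume that $\diam(M)\leq\frac\pi2$.

(i) Theorem D provides $n+1$ points at mutual distance $\frac\pi2$. By Theorem \ref{old}, $M$ is isometric to $\RP^n$.

(ii) The cosine is strictly concave on $[0,\frac\pi2]$. By Theorem D and Jensen's inequality,
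$$\frac1{n+1}\leq E(\mu)\leq\cos\Big(\iint|xy|\,d\mu\,d\mu\Big)\leq\frac1{n+1}.$$
Equality in Jensen's inequality makes $|xy|$ constant $\mu\times\mu$-almost everywhere. Equality in Theorem D makes it take both values $0$ and $\frac\pi2$ with positive probability. So the case $\diam(M)\leq\frac\pi2$ cannot occur.
\end{proof}

\section{A corollary on critical points}

Let $M\in\A^n(\kappa)$ with $n\geq2$, let $A\subset M$ be nonempty and compact, and let $p\notin A$. Denote by $\Uparrow_p^A\subset\Sigma_pM$ the compact set of directions of shortest paths from $p$ to $A$. The point $p$ is {\it critical} for the distance from $A$ if every $\xi\in\Sigma_pM$ lies within $\frac\pi2$ of $\Uparrow_p^A$. Theorem \ref{main} bounds the number of almost orthogonal distance functions that can be critical at one point.

\begin{coro}
Suppose that $p$ is critical for the distance from each of $A_1,\dots,A_k$. If the distance between $\Uparrow_p^{A_i}$ and $\Uparrow_p^{A_j}$ exceeds $\arccos\frac1{n+1}$ whenever $i\neq j$, then $k\leq n$.
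\end{coro}

\begin{proof}
Suppose that $k\geq n+1$. Theorem \ref{main} applies to $\Sigma_pM\in\A^{n-1}(1)$ and the sets $Q_i={}\Uparrow_p^{A_i}$, $i\leq n+1$, with $\delta=0$ and some $0\leq c<\frac1{n+1}$. It gives $(n+1)c\geq1$, a contradiction.
\end{proof}

The conclusion fails at distance $\arccos\frac1n$. To see this, take $p=0\in\R^n$ and $A_i=\{\pm a_i\}$, where $a_1,\dots,a_{n+1}$ are the vertices of a regular simplex centered at $0$.

\section*{Appendix}

\noindent{\bf A lens space with no noncontracting map to $\RP^5$.}
Let $\omega=e^{2\pi i/3}$ act on $\Sp^5\subset\mathbb C^3$ by scalar multiplication, and let $L$ be the quotient. It has curvature $1$. Its diameter is at most $\frac\pi2$, because the three points of each orbit sum to $0$.

Consider the nine vectors of the Hesse configuration, namely $\frac1{\sqrt2}(0,1,-\omega^a)$ for $a=0,1,2$ and their cyclic shifts. The Hermitian product of any two distinct ones has the form $-\frac12\omega^b$. So their images in $L$ are at mutual distance $\arccos\frac14$.

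A noncontracting map $L\to\RP^5$ would give nine unit vectors in $\R^6$ whose Gram matrix $G$ has off-diagonal entries of absolute value $\leq\frac14$. Then
$$\frac{81}6=\frac{(\operatorname{tr}G)^2}6\leq\operatorname{tr}G^2\leq9+\frac{72}{16}=\frac{81}6.$$
Thus all off-diagonal entries are $\pm\frac14$, and $G$ has the eigenvalue $\frac32$ with multiplicity $6$. It follows that $3I-2G$ is the Gram matrix of nine unit vectors $x_i\in\R^3$ with $\ip{x_i}{x_j}^2=\frac14$ for $i\neq j$. The Gram matrix of the tensors $x_i\otimes x_i$ has diagonal entries $1$ and all other entries $\frac14$, so it is nonsingular. This is impossible, since the symmetric $2$-tensors on $\R^3$ form a space of dimension $6$.

\end{document}
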